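\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MMM}{\mathcal{M}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\title{The moduli of tropical hypersurfaces with fixed Newton polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the numbers of moduli of tropical and of algebraic hypersurfaces with a given Newton polytope. For plane curves of genus at least two we show that they always agree, completing a theorem of Coles, Dutta, Jiang, Morrison and Scharf. We then extend the equality to all dimensions, measuring tropical moduli by periods. It holds for maximal polytopes whose Fine interior is a lattice polytope, and for the $k$-th dilate of any lattice $n$-polytope once $k>n$. In contrast with the planar case, it fails for some nonmaximal polytopes in every dimension $n\geq3$.
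\end{abstract}

\maketitle

\section{Introduction}

A lattice polytope $\Delta\subset\RR^n$ determines two families of hypersurfaces. One consists of the nondegenerate hypersurfaces in $(\CC^*)^n$ with Newton polytope $\Delta$. The other consists of the tropical hypersurfaces dual to regular triangulations of $\Delta$ that are \emph{fine}, meaning that every lattice point is a vertex. We ask whether the two families have the same number of moduli. Throughout, $\Delta$ has dimension $n\geq2$, we write $A=\Delta\cap\ZZ^n$, and the set $A^\circ$ of interior lattice points is nonempty. We put $g=|A^\circ|$ and $\Delta^{(1)}=\conv(A^\circ)$. We call $\Delta$ \emph{maximal} if no larger lattice polytope has the same interior lattice points.

For a polygon, the fine triangulations are the unimodular ones. If $g\geq2$, the skeletons of the dual tropical curves sweep out a space $\MM_\Delta$ of metric graphs, introduced in \cite{BJMS}. Its algebraic counterpart is the locus $\MMM_\Delta\subset\MMM_g$ of nondegenerate curves \cite{Koelman,CV}, and $\dim\MM_\Delta\leq\dim\MMM_\Delta$ by \cite[\S3]{BJMS}. The polygon is \emph{hyperelliptic} if $\Delta^{(1)}$ is a segment.

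\begin{theorem}[\cite{CDJMS}, Theorem 1.4]\label{thm:old}
If a lattice polygon $\Delta$ with $g\geq2$ is nonhyperelliptic or maximal, then $\dim\MM_\Delta=\dim\MMM_\Delta$.
\end{theorem}

To pose the question in higher dimensions we replace the skeleton by its periods. Each of the $g$ bounded regions of a tropical hypersurface carries a form of top degree on its boundary. Integrating these forms along closed edge paths gives an array which, for a curve, is the period matrix of its tropical Jacobian; see Definition \ref{def:periods}. The arrays coming from a fine regular triangulation $\TT$ form a cone $\JJ_\TT$, and $\JJ_\Delta$ denotes the disjoint union of these cones. On the algebraic side, $\dim\MMM_\Delta$ denotes the number of moduli of the nondegenerate hypersurfaces up to birational equivalence.

Our first result removes the hypothesis from Theorem \ref{thm:old}. It also shows that, for curves, no dimension is lost by passing to periods. Let $c(\Delta)$ be the number of column vectors (Demazure roots) of $\Delta$, recalled in Section \ref{sec:background}.

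\begin{theorem}\label{thm:polygons}
Every lattice polygon with $g\geq2$ satisfies $\dim\JJ_\Delta=\dim\MM_\Delta=\dim\MMM_\Delta$. If $\Delta$ is hyperelliptic, the common value is $\min\{2g-1,\ |A|-3-c(\Delta)\}$.
\end{theorem}

Most of the paper concerns $n\geq3$. For a facet $\tau$ of $\Delta$, let $W_\tau$ be the set of lattice points in the relative interior of $\tau$. Let $Q_\tau$ be the set of points of $A^\circ$ closest to the hyperplane spanned by $\tau$.

\begin{defn}
A fine regular triangulation of $\Delta$ is \emph{collared} if $\Delta^{(1)}$ and all the polytopes $C_\tau=\conv(\tau\cup Q_\tau)$ are unions of its simplices. A point of $W_\tau$ is \emph{hidden} if it has only one neighbor outside $\tau$.
\end{defn}

\begin{theorem}\label{thm:collared}
If $n\geq3$ and $\TT$ is a collared triangulation with $b(\TT)$ hidden points, then
\[\dim\JJ_\TT=|A|-n-1-b(\TT).\]
\end{theorem}

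We therefore look for triangulations with few hidden points. A \emph{weak column vector} is a pair $(\tau,v)$, with $\tau$ a facet and $v\in\ZZ^n$, such that $v+Q_\tau\subset W_\tau$. Let $c^*(\Delta)$ be the number of such pairs.

\begin{theorem}\label{thm:bounds}
For every $\Delta$ of dimension $n\geq3$,
\[|A|-n-1-c^*(\Delta)\ \leq\ \dim\JJ_\Delta\ \leq\ \dim\MMM_\Delta\ \leq\ |A|-n-1-c(\Delta).\]
\end{theorem}

Our main theorem gives large classes for which the two ends agree. The \emph{Fine interior} of $\Delta$ is the set defined by the inequalities $h\geq1$, where $h$ runs over the nonconstant integral affine functions that are nonnegative on $\Delta$. For a polygon it is always $\Delta^{(1)}$; see \cite[\S3]{Bat23}.

\begin{theorem}\label{thm:main}
Let $n\geq3$, and suppose that one of the following holds:
\begin{enumerate}
\item $\Delta$ is maximal, and its Fine interior is a lattice polytope;
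\item $\Delta$ is the polytope of an ample line bundle $L$ on a Gorenstein toric variety $X$, with $K_X+L$ nef;
\item $\Delta=k\Delta_0$, where $\Delta_0$ is any $n$-dimensional lattice polytope and $k\geq n+1$ is an integer.
\end{enumerate}
Then
\[\dim\JJ_\Delta=\dim\MMM_\Delta=|A|-n-1-c(\Delta).\]
For hypersurfaces of degree $d\geq n+1$ in $\mathbb{P}^n$, this number is $\binom{n+d}{n}-(n+1)^2$, and it is attained by a unimodular triangulation.
\end{theorem}

For example, smooth tropical quintic surfaces account for all $40$ moduli of quintic surfaces. In general we use fine triangulations because unimodular ones need not exist when $n\geq3$.

Theorem \ref{thm:polygons} suggests that equality might hold for every polytope. It does not, even when the classical periods detect all the moduli.

\begin{theorem}\label{thm:counter}
For every $n\geq3$ there is a lattice $n$-polytope $\Delta$, with $\Delta^{(1)}$ an $n$-dimensional cube, such that $\dim\JJ_\Delta<\dim\MMM_\Delta$, although the classical period map has generic rank $\dim\MMM_\Delta$.
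\end{theorem}

We do not know whether the condition on the Fine interior can be dropped from Theorem \ref{thm:main}(1).

Several parts of this picture have precedents. The number $\dim\MM_\Delta$ was computed for all hyperelliptic polygons in \cite{EEH}, so the new content of Theorem \ref{thm:polygons} is its comparison with the other two numbers. Algebraic moduli counts in terms of roots, and the corresponding period maps, are studied in \cite{BC,Gie22,Gie26}; our contribution is that tropical hypersurfaces attain these counts. For reflexive polytopes this is a form of the monomial--divisor correspondence of mirror symmetry \cite{AGM,Yam18}. Tropical periods come from Mikhalkin and Zharkov \cite{MZ08,MZ14}, and are related to classical ones in \cite{RS,Yam24}. Collared triangulations are modeled on the planar subdivisions of \cite[\S\S4--5]{CDJMS}. To treat them in higher dimensions we use the rigidity of convex polytopes, and a certificate criterion for tropical independence due, for metric graphs, to Farkas, Jensen and Payne \cite{FJP}.

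Section \ref{sec:background} collects definitions and quoted results. In Section \ref{sec:computing} we express $\dim\JJ_\TT$ through a rigidity problem and prove Theorem \ref{thm:collared}. Section \ref{sec:maximal} constructs the triangulations needed for Theorems \ref{thm:bounds} and \ref{thm:main}. Section \ref{sec:nonmaximal} gives the counterexamples, and Section \ref{sec:hyperelliptic} returns to polygons.

\section{Polyhedral and algebraic background}\label{sec:background}

We first define the tropical periods, and then state what we need from rigidity theory and from Hodge theory.

\subsection{Polytopes, triangulations, and tropical periods}

Let $\Aff$ be the space of affine functions on $\RR^n$, which we also view as a subspace of $\RR^A$. The linear part of $h\in\Aff$ is $\vec h$. For a facet $\tau$, let $h_\tau\in\Aff$ be the lattice distance from $\tau$, taken nonnegative on $\Delta$. A \emph{column vector} with base $\tau$ is a vector $v\in\ZZ^n$ with $\vec h_\tau(v)=-1$ and $v+(A\setminus\tau)\subset A$. Every other facet has a vertex outside $\tau$, so the second condition may be replaced by $\vec h_{\tau'}(v)\geq0$ for all $\tau'\neq\tau$.

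Height functions induce regular subdivisions through lower convex hulls. Adding $\varepsilon\psi$ to a height function, for small $\varepsilon>0$, subdivides each cell according to $\psi$ \cite[\S2.3]{DRS}. In particular, let $\omega_0$ be defined on a subset of $A$ containing the vertices of $\Delta$, and let $\overline\omega_0$ be its convex envelope. If $\psi\in\RR^A$ is generic and close to $m\mapsto|m|^2$, then
\begin{equation}\label{eq:refine}
\omega=\overline\omega_0|_A+\varepsilon\psi
\end{equation}
induces a fine triangulation refining the subdivision induced by $\omega_0$.

Let $\TT$ be a fine regular triangulation. The height functions inducing it form an open cone $\Sigma(\TT)\subset\RR^A$. Suppose that $u_1,\dots,u_k$ are vertices of one simplex, possibly repeated, and that $m_1,\dots,m_k$ is a different multiset of points of $A$ with the same sum. Then
\begin{equation}\label{eq:convex}
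\textstyle\sum_i\omega(u_i)<\sum_i\omega(m_i)\qquad\text{for all }\omega\in\Sigma(\TT).
\end{equation}
Indeed, after subtracting an affine function, $\omega$ vanishes on that simplex and is positive on the rest of $A$.

An interior $(n-1)$-simplex is a \emph{wall}. The \emph{dual graph} has a node for each $n$-simplex and an edge for each wall. The $n$-simplices containing a given vertex span a connected subgraph. The cycle space of the dual graph is generated by the loops around the interior $(n-2)$-simplices. Both facts follow by putting paths and discs inside $\Delta$ in general position.

For $\phi\in\RR^A$ and an $n$-simplex $\sigma$, let $\phi_\sigma\in\Aff$ agree with $\phi$ on the vertices of $\sigma$. Let $\delta_a\in\RR^A$ be the indicator function of $a$. The tropical hypersurface of $\omega\in\Sigma(\TT)$ is the corner locus of $p\mapsto\min_m(\omega(m)+\langle m,p\rangle)$. Its vertices are the points $p_\sigma=-\nabla\omega_\sigma$, and its bounded edges form the dual graph. The region $R_m$ where the term $m$ attains the minimum is bounded exactly when $m\in A^\circ$.

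\begin{defn}\label{def:periods}
For $a\in A^\circ$ and a closed walk $\gamma=(\sigma_0,\dots,\sigma_k=\sigma_0)$ in the dual graph, the \emph{tropical period} is
\[\Pi_{a,\gamma}(\omega)=\sum_{i=0}^{k-1}\nabla(\delta_a)_{\sigma_i}\wedge(p_{\sigma_{i+1}}-p_{\sigma_i})\ \in\ {\textstyle\bigwedge^2}\RR^n.\]
Let $\Pi$ be the linear map on $\RR^A$ that collects all these periods, and put $\JJ_\TT=\Pi(\Sigma(\TT))$.
\end{defn}

Across a wall all gradients jump in the normal direction. Hence the first factor may equally be evaluated on $\sigma_{i+1}$, and $\Pi_{a,\gamma}$ depends only on the homology class of $\gamma$. Writing $K_\TT=\ker\Pi\supset\Aff$, we have
\[\dim\JJ_\TT=|A|-\dim K_\TT.\]

Here is the geometric meaning. Contract the volume form of $\RR^n$ with $\nabla(\delta_a)_\sigma$. Near $p_\sigma$, the resulting $(n-1)$-form restricts to the lattice volume form on $\partial R_a$, and to zero on the rest of the hypersurface. The coordinates of $\Pi_{a,\gamma}$ are the integrals of this form along $\gamma$, with a constant $(n-2)$-vector in the remaining arguments. In the language of \cite{MZ14}, we pair a top form with the eigenwave image of an $(n-2,1)$-cycle. For $n=2$ we get the period matrix of \cite{MZ08}. Up to sign, its entries are the lattice perimeters of the bounded regions and the lattice lengths of the edges they share.

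\subsection{Infinitesimal rigidity}

A \emph{flex} of a graph with vertices in $\RR^n$ assigns to each vertex $u$ a function $\ell_u\in\Aff$ with $\ell_u(u)=0$, so that $\ell_u(m)+\ell_m(u)=0$ for each edge $um$. This says that the velocities $\nabla\ell_u$ preserve edge lengths to first order. We identify $\bigwedge^2\Aff$ with the skew-symmetric biaffine functions, by $(\alpha\wedge\beta)(x,y)=\alpha(x)\beta(y)-\alpha(y)\beta(x)$. The flexes $\ell_u=\Lambda(u,\cdot)$ with $\Lambda\in\bigwedge^2\Aff$ are the infinitesimal isometries, and are called \emph{trivial}. Since alternating forms have even rank,
\begin{equation}\label{eq:skew}
\text{if }\Lambda(u,\cdot)=0\text{ for $n$ affinely independent points $u$, then }\Lambda=0.
\end{equation}
It follows that every flex of the graph of a triangulated full-dimensional polytope is trivial: on each maximal simplex it is given by a unique $\Lambda$, and these agree across walls. We also need the following deeper fact.

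\begin{theorem}[Dehn and Alexandrov for $n=3$; Whiteley {\cite[\S8]{Whi}}]\label{thm:rigid}
Let $n\geq3$. Take the graph of a convex $n$-polytope in $\RR^n$, and add diagonals triangulating each two-dimensional face. Every flex of the resulting graph is trivial.
\end{theorem}

\subsection{Nondegenerate hypersurfaces}

Let $S_k$ be the space of complex Laurent polynomials supported on $k\Delta$. Let $U\subset S_1$ be the dense open set of \emph{nondegenerate} polynomials $f=\sum c_mx^m$, those whose restriction to each face of $\Delta$ has no critical zero in $(\CC^*)^n$. Write $Z_f$ for the zero set of $f$. Its closure $Y_f$ in a fixed smooth projective toric variety, whose fan refines the normal fan of $\Delta$, is smooth.

We define $\dim\MMM_\Delta$ as the variation of this family, in the sense of Viehweg. It is the least $k$ such that, after a generically finite dominant base change $U'\to U$, the family is birational over $U'$ to the pullback of a family with a $k$-dimensional base. For curves of genus $g\geq2$ this is the dimension of the image of $U$ in $\MMM_g$. Let $\rho(\Delta)$ be the generic rank of the period map $f\mapsto H^{n-1,0}(Y_f)\subset H^{n-1}(Y_f,\CC)$.

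For $\phi\in\CC^A$ put $f_\phi=\sum\phi(m)c_mx^m$. Let $I_f\subset S_2$ be spanned by the $x^uf_\ell$ with $u\in A$ and $\ell\in\Aff$. Write $dx/x$ for the invariant volume form of the torus.

\begin{theorem}[Khovanskii \cite{Kho}; Batyrev {\cite[\S\S4, 7, 8]{Bat93}}]\label{thm:hodge}
Let $f\in U$.
\begin{enumerate}
\item For a basis $\ell_0,\dots,\ell_n$ of $\Aff$, the $f_{\ell_i}$ form a regular sequence in $\bigoplus_kS_k$.
\item The forms $\Omega_a=\Res(x^af^{-1}dx/x)$, for $a\in A^\circ$, give a basis of $H^{n-1,0}(Y_f)$.
\item If $F\in S_2$ and the class of $\Res(Ff^{-2}dx/x)$ in $H^{n-1}(Z_f,\CC)$ lies in the span of the $\Omega_a$, then $F\in I_f$.
\end{enumerate}
\end{theorem}

Part (3) is contained in Batyrev's identification of $S_2/I_f$ with a graded piece of the Hodge filtration. The next bounds are standard, and we include their proof.

\begin{prop}\label{prop:upper}
We have $\rho(\Delta)\leq\dim\MMM_\Delta\leq|A|-n-1-c(\Delta)$.
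\end{prop}

\begin{proof}
Suppose that the family over $U'$ is birational to a pullback along $U'\to B$. After resolving singularities and shrinking, both families are smooth and projective, and a third such family maps birationally onto each, fiber by fiber. Birational pullback is injective on cohomology and bijective on $H^{n-1,0}$. So the period map is locally constant on the fibers of $U'\to B$, which gives the first inequality.

For a column vector $v$ with base $\tau$, write $h_v=h_\tau$. The substitution $x^m\mapsto x^m(1+sx^v)^{h_v(m)}$ preserves $S_1$. Up to a common factor, it is induced by a birational automorphism of the torus. These substitutions, together with rescaling $f$ and the variables, move $f$ in the directions $x^vf_{h_v}$ and $f_{\ell_0},\dots,f_{\ell_n}$.

We claim that these directions are independent. Multiplying a relation $f_\ell+\sum\lambda_vx^vf_{h_v}=0$ by $x^a$, where $a\in A^\circ$, gives
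\[\sum_iF_if_{\ell_i}=0,\qquad\text{where}\qquad\sum_iF_i\otimes\ell_i=x^a\otimes\ell+\sum_v\lambda_vx^{a+v}\otimes h_v.\]
By Theorem \ref{thm:hodge}(1), each $F_i$ equals $f_{\ell'}$ for a complex affine function $\ell'$. The points $a$ and $a+v$ lie on at most one facet, so none is a vertex of $\Delta$. Thus $\ell'$ vanishes at every vertex, and $F_i=0$. This proves the claim.

Let $B$ be an affine subspace through $f$ complementary to these directions. Applying the transformations in a fixed order gives a generically finite dominant map $(\CC^*)^{n+1}\times\CC^{c(\Delta)}\times B\to S_1$. Over its source, the family is birational to a pullback from $B$.
\end{proof}

\section{Computing $\dim\JJ_\TT$}\label{sec:computing}

Fix a fine regular triangulation $\TT$. Lemma \ref{lem:kernel} describes $K_\TT$ by an inhomogeneous version of the flex equations. The same equations appear when $S_2/I_f$ degenerates, which leads to Proposition \ref{prop:compare}; this reflects the known link between face rings and rigidity \cite{Lee}. We then solve the equations for collared triangulations.

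\begin{lemma}\label{lem:kernel}
A function $\phi\in\RR^A$ lies in $K_\TT$ if and only if, for each $a\in A^\circ$, there is a family $(\ell_u)_{u\in A}$ in $\Aff$ such that
\begin{equation}\label{eq:flex}
\ell_u(m)+\ell_m(u)=\delta_a(u)\phi(m)+\delta_a(m)\phi(u)
\end{equation}
whenever $u=m$ or $um$ is an edge of $\TT$. This family is unique up to a trivial flex.
\end{lemma}

\begin{proof}
Two solutions differ by a flex, which gives uniqueness. Put $\alpha_\sigma=(\delta_a)_\sigma$. The equations within an $n$-simplex $\sigma$ say that, for some $\Lambda_\sigma\in\bigwedge^2\Aff$,
\[\ell_u=\delta_a(u)\phi_\sigma+\Lambda_\sigma(u,\cdot)\qquad\text{for all vertices $u$ of $\sigma$}.\]
If $\sigma$ and $\sigma'$ share a wall, then $\phi_{\sigma'}-\phi_\sigma$ vanishes on it. By \eqref{eq:skew}, the two expressions for $\ell_u$ agree at all vertices of the wall exactly when
\[\Lambda_{\sigma'}-\Lambda_\sigma=-\alpha_\sigma\wedge(\phi_{\sigma'}-\phi_\sigma).\]
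The simplices at a vertex are connected through walls. So a solution exists if and only if
\[\Theta_\gamma=-\sum_i\alpha_{\sigma_i}\wedge(\phi_{\sigma_{i+1}}-\phi_{\sigma_i})\]
vanishes for every closed walk $\gamma$. Taking gradients sends $\Theta_\gamma$ to $\Pi_{a,\gamma}(\phi)$, which proves one direction.

For the other, it suffices to treat a loop $\gamma$ around an interior $(n-2)$-simplex $\theta$. Replacing each $\alpha_{\sigma_i}$ by $\alpha_{\sigma_i}-\alpha_{\sigma_0}$ does not change $\Theta_\gamma$, and then every factor vanishes on $\theta$. The gradient is injective on affine functions vanishing on $\theta$. Hence $\Pi_{a,\gamma}(\phi)=0$ implies $\Theta_\gamma=0$.
\end{proof}

\begin{lemma}\label{lem:hidden}
Let $w$ be a lattice point of a facet $\tau$. If $w$ has no neighbor in $A^\circ$, or has only one neighbor outside $\tau$, then $\delta_w\in K_\TT$.
\end{lemma}

\begin{proof}
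If $a\in A^\circ$ is not adjacent to $w$, take all $\ell_u=0$. Otherwise $a$ is the only neighbor of $w$ outside $\tau$. Take $\ell_w=h_\tau/h_\tau(a)$, and $\ell_u=0$ for $u\neq w$.
\end{proof}

Let $\omega\in\Sigma(\TT)$ be generic. An unordered pair $\{u,m\}$ of points of $A$, possibly equal, is \emph{minimal} if it minimizes $\omega(u)+\omega(m)$ among pairs with the same sum. By \eqref{eq:convex}, all the pairs in Lemma \ref{lem:kernel} are minimal. Let $K_\omega$ be the space of those $\phi$ for which, for each $a\in A^\circ$, the equations \eqref{eq:flex} for all minimal pairs have a common solution. Then $\Aff\subset K_\omega\subset K_\TT$; for affine $\phi$ one takes $\ell_u=\delta_a(u)\phi$.

\begin{prop}\label{prop:compare}
We have $\dim\JJ_\TT\leq|A|-\dim K_\omega\leq\rho(\Delta)$.
\end{prop}

\begin{proof}
Only the second inequality needs proof. Let $f$ be general. The derivative of $\Omega_a$ in the direction $f_\phi$ is $-\Res(x^af_\phi f^{-2}dx/x)$. If the differential of the period map kills $f_\phi$, then Theorem \ref{thm:hodge} gives complex affine functions $\ell^a_u$ with
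\begin{equation}\label{eq:system}
c_ax^af_\phi=\sum_{u\in A}c_ux^uf_{\ell^a_u}\qquad\text{for all }a\in A^\circ.
\end{equation}
Regard this as a linear system in $\phi$ and the $\ell_u^a$. For each $a$ we may add a trivial flex without changing the right side. So the solution space has dimension at least $|A|-\rho(\Delta)+g\binom{n+1}2$.

Now specialize to $c_m=t^{\omega(m)}$ with $t>0$. The coefficient of $x^z$ in \eqref{eq:system} gives the equation
\[\sum_{u+m=z}t^{\omega(u)+\omega(m)}\bigl(\ell^a_u(m)-\delta_a(u)\phi(m)\bigr)=0,\]
summed over ordered pairs. Divide by the lowest power of $t$ and let $t\to0$. The limit is \eqref{eq:flex} for the minimal pair with sum $z$. By the uniqueness in Lemma \ref{lem:kernel}, the limit system has a solution space of dimension $\dim K_\omega+g\binom{n+1}2$. Nullity can only increase under specialization, so $|A|-\rho(\Delta)\leq\dim K_\omega$.
\end{proof}

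\begin{proof}[Proof of Theorem \ref{thm:collared}]
We show that $K_\TT$ is the direct sum of $\Aff$ and the lines $\RR\delta_w$ for hidden $w$. The sum is direct because no vertex of $\Delta$ is hidden, and it lies in $K_\TT$ by Lemma \ref{lem:hidden}.

All points of $C_\tau\setminus\tau$ are interior to $\Delta$, so the lattice points of $C_\tau$ lie in $\tau\cup Q_\tau$. Consequently every lattice point of $\tau$ has a neighbor in $Q_\tau$. Moreover, all neighbors of a point of $W_\tau$ lie in $\tau\cup Q_\tau$, since $C_\tau$ is a neighborhood of that point in $\Delta$.

Let $\phi\in K_\TT$, fix $a\in A^\circ$, and let $(\ell_u)$ solve \eqref{eq:flex}. Then $(\ell_u)_{u\neq a}$ is a flex of the graph of $\TT$ with $a$ deleted.

\emph{Boundary points.} Restricted to the hyperplane of a facet $\tau$, the $\ell_u$ with $u\in\tau$ form a flex of a triangulated $(n-1)$-polytope, which is trivial. Hence $\ell_u(m)+\ell_m(u)=0$ for \emph{all} $u,m\in\tau\cap A$. By Theorem \ref{thm:rigid}, we may subtract a trivial flex so that $\ell_u=0$ at every vertex $u$ of $\Delta$. Then each $\ell_m$ vanishes on every facet containing $m$. In particular, $\ell_m=0$ if $m$ lies on two facets.

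\emph{Interior points.} Let $q\in A^\circ\setminus\{a\}$. The $n$-simplices containing $q$ but not $a$ correspond to the vertices of the polytope $R_q$ outside its proper, possibly empty, face $R_q\cap R_a$. These vertices span a connected graph: take a linear function minimized exactly on that face, if it is nonempty, and follow increasing edges to the face where it is maximized. By \eqref{eq:skew}, a single $\Lambda_q$ satisfies $\ell_u=\Lambda_q(u,\cdot)$ at all vertices $u$ of these simplices. These vertices include every neighbor $u\neq a$ of $q$, since the facet $R_q\cap R_u$ is not contained in $R_a$. If such a neighbor is itself interior, a common simplex avoiding $a$ gives $\Lambda_u=\Lambda_q$.

Choose a facet $\tau$ with $h_\tau(q)<h_\tau(a)$. In the triangulation of $\Delta^{(1)}$, we can walk from $q$ to $Q_\tau$ while decreasing $h_\tau$, and then to any point of $Q_\tau$ while keeping it constant. These walks avoid $a$, so $\Lambda_{q'}=\Lambda_q$ for all $q'\in Q_\tau$. Each vertex $u$ of $\tau$ is adjacent to some such $q'$, and therefore $\Lambda_q(u,\cdot)=\ell_u=0$. By \eqref{eq:skew}, $\Lambda_q=0$. Thus $\ell_m=0$ when $m=q$ and when $m\neq a$ is a neighbor of $q$.

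\emph{Conclusion.} A point of $W_\tau$ that is not hidden has an interior neighbor other than $a$. We have therefore shown that $\ell_m=0$ for every $m\neq a$ that is not hidden. Now \eqref{eq:flex} says that $\phi$ agrees with the affine function $\ell_a$ at $a$ and at all its neighbors that are not hidden.

We obtain such an affine function for each $a\in A^\circ$. Two adjacent interior points lie in an $n$-simplex, which has no hidden vertex, so their affine functions coincide. The interior points span a connected graph, and every boundary point has an interior neighbor. Hence $\phi$ is affine away from the hidden points.
\end{proof}

\section{Maximal polytopes and dilates}\label{sec:maximal}

In this section $n\geq3$. Lemma \ref{lem:independent} chooses heights on one facet so that few of its points are hidden, and applying it to all facets proves Theorem \ref{thm:bounds}. Lemmas \ref{lem:relaxed} and \ref{lem:dilate} show that the bounds coincide in the cases of Theorem \ref{thm:main}. Proposition \ref{prop:simplex} supplies the unimodular triangulation.

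Call a finite set $P\subset\ZZ^n$ \emph{convex} if $P=\conv(P)\cap\ZZ^n$. The next lemma finds many tropically independent monomials on a tropical hypersurface, so it bounds from below a tropical Hilbert function in the sense of \cite{Gri}. Its topological step adapts \cite[Theorem 1.6]{FJP}.

\begin{lemma}\label{lem:independent}
Let $P,Q\subset\ZZ^n$ be finite convex sets, with $Q$ nonempty. Let $q_0$ be the lexicographically smallest point of $Q$, and put
\[P'=P\setminus\{q_0+v: v\in\ZZ^n,\ v+Q\subset P\}.\]
Let $V$ be the corner locus of $G(p)=\min_{q\in Q}(|q|^2+\langle q,p\rangle)$. Then there are heights $\eta\in\RR^{P'}$ and points $p_w\in V$, for $w\in P'$, such that $w$ is the unique minimizer of $\eta(m)+\langle m,p_w\rangle$ on $P'$.
\end{lemma}

\begin{proof}
Assume $P'\neq\emptyset$. Let $D$ be the simplex of probability vectors $\lambda$ indexed by $P'$, and set
\[H_\lambda(p)=\min_{\lambda_m>0}\bigl(-\log\lambda_m+\langle m,p\rangle\bigr).\]
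Let $O_w\subset D$ consist of those $\lambda$ for which $w$ is the unique minimizer at some point of $V$. At a given point $p$ this means that $\lambda_we^{-\langle w,p\rangle}>\lambda_me^{-\langle m,p\rangle}$ for all $m\neq w$. So $O_w$ is open in $D$ and misses the face $\lambda_w=0$. We need a point lying in all the $O_w$.

We first show that the $O_w$ cover $D$. If $\lambda$ lies in none of them, then the corner locus of $H_\lambda$ contains $V$. Every point of $Q$ is a vertex of the subdivision dual to $V$, so the edges of that subdivision are primitive. At a general point of the corner locus of $H_\lambda$, the gradient of $H_\lambda$ jumps by a positive integer multiple of a primitive normal vector. The gradient of $G$ jumps there by zero or by that primitive vector. Hence $H_\lambda-G$ is concave along general lines, and so is concave.

It follows that $H_\lambda-G$ is a minimum of finitely many affine functions with integral gradients. Newton polytopes add, so
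\[\conv\{m:\lambda_m>0\}=\conv(Q)+R\]
for a lattice polytope $R$. The lexicographically smallest vertex of the left side is $q_0+v$ for a vertex $v$ of $R$. It belongs to $P'$, and yet $v+Q\subset\conv(P)\cap\ZZ^n=P$. This contradiction shows that the $O_w$ cover $D$.

Choose continuous functions $d_w\geq0$ on $D$ that are positive exactly on $O_w$. Then $(d_w)_w/\sum_wd_w$ is a continuous map $D\to D$ sending each face into itself. Such a map is surjective, by the usual degree argument behind the Knaster--Kuratowski--Mazurkiewicz lemma. A preimage $\lambda$ of the barycenter lies in every $O_w$, and we take $\eta=-\log\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
By Propositions \ref{prop:upper} and \ref{prop:compare}, only the first inequality remains. For each facet $\tau$, apply Lemma \ref{lem:independent} to $P=W_\tau$ and $Q=Q_\tau$. We get heights $\eta$ on disjoint sets $W'_\tau\subset W_\tau$, with $\sum_\tau|W_\tau\setminus W'_\tau|=c^*(\Delta)$. Put $\eta(a)=|a|^2$ on $A^\circ$. At the vertices of $\Delta$, give $\eta$ any values so large that each $w\in W'_\tau$ remains the unique minimizer at $p_w$ when the vertices of $\tau$ are included.

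Let $\omega_0=\eta+M\chi$ on the points where $\eta$ is defined. Here $\chi$ is $1$ on $\partial\Delta$ and $0$ on $A^\circ$, and $M$ is large. The affine functions $0$ and $1-h_\tau/h_\tau(Q_\tau)$ show that $\Delta^{(1)}$ and $C_\tau$ are cells of the subdivision induced by $\chi$. The function $\omega_0$ subdivides these cells according to $\eta$. So the refinement $\TT$ given by \eqref{eq:refine} is collared.

Let $w\in W'_\tau$. For a suitable $s\in\RR$, the function $\eta(m)+\langle m,p_w\rangle+sh_\tau(m)$ has equal minima on $\tau$ and on $Q_\tau$. The first is attained only at $w$. The second is attained on a set $\theta$ of at least two points, because $p_w\in V$. Thus $\conv(\{w\}\cup\theta)$ is a cell induced by $\omega_0$. It is a pyramid whose only lattice point off the base is $w$, so $w$ is adjacent in $\TT$ to all of $\theta$. Hence every hidden point lies in some $W_\tau\setminus W'_\tau$. Theorem \ref{thm:collared} now gives the inequality.
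\end{proof}

\begin{lemma}\label{lem:relaxed}
Suppose that there are distinct nonconstant integral affine functions $h_1,\dots,h_s$, each with minimum $1$ on $\Delta^{(1)}$, such that
\[\Delta^{(1)}=\{x\in\RR^n:h_i(x)\geq1\text{ for all }i\},\qquad A=\{m\in\ZZ^n:h_i(m)\geq0\text{ for all }i\}.\]
If $(\tau,v)$ is a weak column vector, then $v$ is a column vector with base $\tau$.
\end{lemma}

\begin{proof}
At any point of $W_\tau$ some $h_i$ vanishes. Such an $h_i$ is nonnegative on $\Delta$, so it vanishes on all of $\tau$. It takes the value $1$ at a lattice point, so it equals $h_\tau$. We may therefore assume that $h_1=h_\tau$ and that all other $h_i$ are at least $1$ on $W_\tau$. In particular $h_1=1$ on $Q_\tau$, and $\vec h_1(v)=-1$. It suffices to prove that $\vec h_j(v)\geq0$ for $j\neq1$.

Suppose that $\vec h_j(v)<0$. Choose $q\in Q_\tau$ minimizing $h_j$, choose $a\in A^\circ$ with $h_j(a)=1$, and put
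\[z=a-q+(h_1(a)-1)v.\]
Then $\vec h_1(z)=0$. Since $q+v\in W_\tau$, we have $h_j(q)>1$, and so $\vec h_j(z)<0$. For the same reason, each $i\neq1$ with $h_i(q)=1$ has $\vec h_i(v)\geq0$, and so $\vec h_i(z)\geq0$. For small $\varepsilon>0$, the point $q+\varepsilon z$ thus lies in $\Delta^{(1)}\cap\{h_1=1\}=\conv(Q_\tau)$. This contradicts the choice of $q$.
\end{proof}

\begin{lemma}\label{lem:dilate}
The conclusion of Lemma \ref{lem:relaxed} also holds if $\Delta=k\Delta_0$ with $k\geq n+1$.
\end{lemma}

\begin{proof}
Let $\tau'$ be a facet meeting $\tau$ in an $(n-2)$-dimensional face, and translate $\Delta_0$ so that $0$ is a vertex of this face. Choose linearly independent vertices $r_1,\dots,r_n$ of $\Delta_0$ with
\[kr_1\in\tau'\setminus\tau,\qquad kr_2\in\tau\setminus\tau',\qquad kr_3,\dots,kr_n\in\tau\cap\tau'.\]
In this basis, $h_\tau$ and $h_{\tau'}$ are positive integer multiples of the first and second coordinates.

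Take any $v\in\ZZ^n$ with $h_\tau(v)=-1$. Reducing the coordinates of $-v$ modulo $1$ into $(0,1]$ gives a lattice point $z$. Its coordinates are positive and sum to at most $n<k$, so $z\in A^\circ$. The first coordinate has not changed, so $h_\tau(z)=1$ and $z\in Q_\tau$. If $h_{\tau'}(v)<0$, then the second coordinate has not increased. In that case $h_{\tau'}(z+v)\leq0$, so $z+v\notin W_\tau$.

Thus a weak column vector $(\tau,v)$ has $\vec h_\tau(v)=-1$, and $\vec h_{\tau'}(v)\geq0$ for every facet $\tau'$ adjacent to $\tau$. The facets $\tau''$ with $\vec h_{\tau''}(v)<0$ project along $v$ to a subdivision of the projection of $\Delta$, so they are connected under adjacency. Hence $\tau$ is the only one.
\end{proof}

The next construction combines the zig-zag triangulations of \cite[\S4]{CDJMS} with the chimney construction described in \cite{HPPS}.

\begin{prop}\label{prop:simplex}
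For $d\geq n+1$, the $d$-th dilate of the standard $n$-simplex has a unimodular collared triangulation with at most $n(n+1)$ hidden points.
\end{prop}

\begin{proof}
Use coordinates $m_0,\dots,m_n\geq0$ with sum $d$, and let $t$ be the indicator function of $A^\circ$. The height function $-t$ cuts $\Delta$ into $\Delta^{(1)}$ and the polytopes
\[C_j=\{0\leq m_j\leq1,\ m_i\geq m_j\text{ for all }i\},\]
which are the $C_\tau$. Refine successively by $\psi_0,\dots,\psi_n$, where $\psi_i$ is $(m_i+t/2)^2$ plus a small generic function of $(t,m_0,\dots,m_i)$.

On $C_j$ we have $t=m_j$. Call the other coordinates $y_1,\dots,y_n$, in order. For $0\leq k\leq n-1$, let $C^k$ be the projection of $C_j$ to the coordinates $(t,y_1,\dots,y_k)$, so that $C^0=[0,1]$ and $C^{n-1}\cong C_j$. The fibers of $C_j\to C^k$ are simplices whose vertices are integral affine functions of the base point. So preimages of lattice polytopes are lattice polytopes, and refinements by functions on $C^k$ can be computed in $C^k$.

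We claim that, after the step for $y_k$, the subdivision of $C_j$ is the preimage of a unimodular triangulation $\TT_k$ of $C^k$. The lattice points of $C^k$ over a simplex of $\TT_{k-1}$ lie on the vertical segments over its vertices. The next function is generic and strictly convex on these segments, so it induces a fine triangulation. A maximal simplex of this triangulation consists of a vertical unit segment over one vertex and one point over each other vertex. It is therefore unimodular, as claimed.

The step $\psi_j$ changes nothing on $C_j$, since $\psi_j$ depends only on coordinates already treated. The same induction with $t=1$ applies to $\Delta^{(1)}$. So we obtain a unimodular collared triangulation.

Suppose that $(0,1,\dots,1)$ and $(1,1,\dots,1)$ are adjacent in $\TT_{k-1}$, as is the case for $k=1$. Over this edge lies a trapezoid in the $(t,y_k)$-plane, whose side $t=1$ is $1\leq y_k\leq d-n$. The heights on its two sides are close to $y_k^2$ and $(y_k+\frac12)^2$. Comparing slopes shows that $(0,y)$ is joined to $(1,y)$ and to $(1,y-1)$ whenever these points exist. Taking $y=1$ shows that the supposition persists in $\TT_k$.

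Now let $w$ be a relative interior lattice point of the facet $m_j=0$ with at least two coordinates greater than $1$. If $y_k$ is the first of these, then $k\leq n-1$ and $2\leq y_k\leq d-n$. So the image of $w$ has two neighbors with $t=1$ in $\TT_k$. This persists in later steps, since each point over one end of an edge is joined to some point over the other end. Thus $w$ is not hidden, and at most $n$ points of each facet are hidden.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bounds}, it suffices to show that $c^*(\Delta)\leq c(\Delta)$. Case (3) is Lemma \ref{lem:dilate}. In the other cases we verify the hypothesis of Lemma \ref{lem:relaxed}.

In case (1), the Fine interior equals $\Delta^{(1)}$, because its set of lattice points is $A^\circ$. By Gordan's lemma, applied to the normal cones of $\Delta$, finitely many of its defining inequalities $h_i\geq1$ suffice. Those that are strict on all of $\Delta^{(1)}$ are redundant, and we discard them. The polyhedron defined by the $h_i\geq0$ is bounded. The convex hull of its lattice points contains $\Delta$ and has the same interior lattice points, so it equals $\Delta$ by maximality.

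In case (2), the polytope of $K_X+L$ is defined by the inequalities $h_\tau\geq1$. Since this divisor is nef and Cartier, it is a lattice polytope on which each inequality is attained. It therefore equals $\Delta^{(1)}$, and the functions $h_\tau$ satisfy the hypothesis.

Finally, a dilated standard simplex has $n(n+1)$ column vectors. The last assertion follows from case (3), Proposition \ref{prop:simplex} and Theorem \ref{thm:collared}.
\end{proof}

\section{Nonmaximal polytopes}\label{sec:nonmaximal}

We now prove Theorem \ref{thm:counter}. The examples exploit the difference between $K_\omega$ and $K_\TT$. Two additional minimal pairs suffice to detect all algebraic moduli (Proposition \ref{prop:alg}). Detecting them tropically would require two triangles that cannot coexist (Proposition \ref{prop:trop}).

Fix $n\geq3$ and $d\geq2$, and let $e_1,\dots,e_n$ be the standard basis. Put $o=e_3+\dots+e_{n-1}$, which is zero for $n=3$, and
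\[b_1=o+2e_1,\qquad b_2=o+e_2,\qquad\Delta=\conv\bigl(\{b_1,b_2,de_n\}\cup[0,d]^{n-1}\times[1,d-1]\bigr).\]
The set $A$ consists of the vertices $b_1,b_2,de_n$ and the lattice points of the box, and $A^\circ=\{1,\dots,d-1\}^n$. For $i=1,2$, let $\tau_i$ be the facet $x_i=0$, and let $w_i=(1,\dots,1)-e_i\in W_{\tau_i}$. Note that $b_1\in\tau_2\setminus\tau_1$ and $b_2\in\tau_1\setminus\tau_2$.

\begin{prop}\label{prop:alg}
We have $\rho(\Delta)=\dim\MMM_\Delta=|A|-n-1$.
\end{prop}

\begin{proof}
A facet $\tau$ with $W_\tau\neq\emptyset$ lies in a hyperplane $x_i=0$ or $x_i=d$ with $i<n$. Then $W_\tau$ is contained in $Q_\tau-e_i$ or $Q_\tau+e_i$, respectively. Equality requires $\tau$ to contain $de_n$ and one of $b_1,b_2$. So the only weak column vectors are $(\tau_1,-e_1)$ and $(\tau_2,-e_2)$. Construct $\TT$ and a generic $\omega$ as in the proof of Theorem \ref{thm:bounds}. Only $w_1$ and $w_2$ can be hidden.

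We can arrange that both pairs $\{w_i,b_i\}$ are minimal. Any pair with sum $w_i+b_i$ contains $b_1$ or $b_2$, because the last coordinate of the sum is $1$. Since $w_2+b_2-b_1\notin A$, the pair $\{w_2,b_2\}$ has no competitor. The only competitor of $\{w_1,b_1\}$ is $\{z,b_2\}$, where $z=(2,0,1,\dots,1)\in\tau_2$.

The construction allows us to increase $\eta(b_2)$ while fixing the other values of $\eta$. Write $w_1$ as a convex combination of the vertices of $\tau_1$, and let $s<1$ be the coefficient of $b_2$. On $\partial\Delta$ the envelope $\overline\omega_0$ depends only on the boundary heights. So
\[\overline\omega_0(z)+\overline\omega_0(b_2)-\overline\omega_0(w_1)-\overline\omega_0(b_1)\geq(1-s)\eta(b_2)-C,\]
with $C$ independent of $\eta(b_2)$ and $M$. This is positive for large $\eta(b_2)$, and remains so after the perturbation \eqref{eq:refine}.

Let $\phi\in K_\omega\subset K_\TT$. By the proof of Theorem \ref{thm:collared}, after subtracting an affine function we have $\phi=\sum\lambda_i\delta_{w_i}$, summed over the hidden $w_i$. Let $a$ be the interior neighbor of a hidden $w_i$. Up to a trivial flex, the solution of \eqref{eq:flex} is the corresponding combination of the solutions in Lemma \ref{lem:hidden}. It has $\ell_{w_i}=\lambda_ih_{\tau_i}$ and $\ell_{b_i}=0$. The equation for the minimal pair $\{w_i,b_i\}$ reads $\lambda_ih_{\tau_i}(b_i)=0$, so $\lambda_i=0$. Hence $K_\omega=\Aff$, and Propositions \ref{prop:upper} and \ref{prop:compare} finish the proof.
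\end{proof}

\begin{prop}\label{prop:trop}
Every fine regular triangulation $\TT$ of $\Delta$ has $\dim\JJ_\TT\leq|A|-n-2$.
\end{prop}

\begin{proof}
Suppose that $K_\TT=\Aff$, and let $\omega\in\Sigma(\TT)$. For $i=1,2$, let $A_i=A\setminus(\tau_i\cup\{b_i\})$. This is the set of lattice points of the box with $x_i\geq1$, so $A_i-e_i\subset A$. Let
\[s_i=\max_{u\in A_i}\bigl(\omega(u-e_i)-\omega(u)\bigr),\]
choose $a_i\in A_i$ attaining the maximum, and put $m_i=a_i-e_i$. For $u\in A_i\setminus\{a_i\}$ we have
\[\omega(m_i)+\omega(u)\geq\omega(a_i)+\omega(u-e_i).\]
By \eqref{eq:convex}, $u$ is neither equal nor adjacent to $m_i$. Therefore $m_i\in\tau_i$, and its only possible neighbors outside $\tau_i$ are $a_i$ and $b_i$.

The function $\delta_{m_i}$ is not affine. So Lemma \ref{lem:hidden} forces $a_i$ to be interior, and both $a_i$ and $b_i$ to be adjacent to $m_i$. The $n$-simplices at $m_i$ are connected through walls, each of which contains $a_i$ or $b_i$. Some simplex therefore contains all three of $m_i,a_i,b_i$.

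Since $b_1-2e_1=b_2-e_2$, we have
\[2m_1+b_1=a_1+(a_1-e_2)+b_2,\qquad m_2+a_2+b_2=2(a_2-e_1)+b_1.\]
Apply \eqref{eq:convex} to these relations, and subtract $2\omega(a_1)$ and $2\omega(a_2)$ respectively. As $a_1,a_2\in A^\circ\subset A_1\cap A_2$, we obtain
\[2s_1+\omega(b_1)<s_2+\omega(b_2)\qquad\text{and}\qquad s_2+\omega(b_2)<2s_1+\omega(b_1),\]
which is impossible.
\end{proof}

Theorem \ref{thm:counter} follows by taking $d\geq3$. The smallest example of the strict inequality in this family has $n=3$ and $d=2$. It has twelve lattice points, eight algebraic moduli, and at most seven tropical moduli.

\section{Hyperelliptic polygons}\label{sec:hyperelliptic}

It remains to prove Theorem \ref{thm:polygons}. Theorem \ref{thm:rigid} fails in the plane, so we compute the periods of a suitable triangulation directly.

Let $\Delta$ be hyperelliptic. By Koelman's classification \cite{Koelman}, restated in \cite[Theorem 4.1]{EEH}, we may assume that $\Delta$ lies in the strip $0\leq y\leq2$ and has interior lattice points $a_i=(i,1)$ for $1\leq i\leq g$. Its nonhorizontal edges form a left side and a right side. Call a side \emph{bent} if it has a vertex at height $1$, and \emph{straight} if it has a lattice point at height $1$ that is not a vertex. Any other side is a single primitive segment.

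Suppose that there are $e$ bent sides, $s$ straight sides, and $k$ horizontal unit segments in the boundary. Then $|A|=g+k+2+e+s$. Each straight side is the base of a column vector $(\pm1,0)$, so
\begin{equation}\label{eq:count}
|A|-3-c(\Delta)\leq g-1+k+e.
\end{equation}

\begin{prop}\label{prop:hyp}
We have $\dim\JJ_\Delta\geq g-1+\min\{g,k+e\}$.
\end{prop}

\begin{proof}
Assign the left side to $a_1$ and the right side to $a_g$. Assign each horizontal unit segment to some $a_i$, in weakly increasing order along the top and along the bottom. Call $i$ \emph{active} if $a_i$ receives a horizontal segment or a bent side. We can choose the assignment so that $\min\{g,k+e\}$ indices are active.

Let $\TT$ be the fine triangulation that contains the segments $a_ia_{i+1}$ and cones each primitive boundary segment to its assigned point. To see that it is regular, give $a_i$ height $i^2$, and give any vertex of $\Delta$ on the middle row a large height $M$. On the top and bottom rows use $M$ plus a strictly convex function, whose increment along a segment assigned to $a_i$ lies in $(2i-1,2i+1)$. Then apply \eqref{eq:refine}.

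Let $L_i$ be the perimeter of $R_{a_i}$, and let $\lambda_i$ be the length of the edge dual to $a_ia_{i+1}$. These linear functions of $\omega$ are periods, and we bound their rank from below. For $1<i<g$, each nonvertical edge of $R_{a_i}$ has lattice length equal to its width. Hence
\[L_i-\lambda_{i-1}-\lambda_i=2\bigl(\omega(a_{i-1})-2\omega(a_i)+\omega(a_{i+1})\bigr).\]
These $g-2$ functions are independent, and they vanish on the subspace where $\omega|_{A^\circ}=0$.

On that subspace, $\lambda_i$ is the sum of the heights at the apexes of the two triangles on $a_ia_{i+1}$. So $\lambda_1\neq0$. If $1<i<g$ is active, then $\lambda_i$ involves a variable absent from $\lambda_1,\dots,\lambda_{i-1}$.

If $1$ is active, then some vertex $m$ of $\Delta$ is adjacent only to $a_1$ and to its two boundary neighbors $m^\pm$. Write $m^-+m^+-2a_1=\kappa(m-a_1)$. Here $\kappa\neq2$, since $m$ is a vertex. The variable $\omega(m)$ has coefficient $1$ in the lengths dual to $a_1m^\pm$, and coefficient $-\kappa$ in the length dual to $a_1m$. It therefore occurs in $L_1$, but in no $\lambda_i$ and no other $L_i$. The same applies to $L_g$ if $g$ is active.

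The rank is thus at least $(g-2)+1$ plus the number of active indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygons}]
The periods are linear in the edge lengths of the skeleton. Together with \cite[\S3]{BJMS}, this gives $\dim\JJ_\Delta\leq\dim\MM_\Delta\leq\dim\MMM_\Delta$.

If $\Delta$ is hyperelliptic, its curves are double covers of a line, so $\dim\MMM_\Delta\leq2g-1$. By Proposition \ref{prop:upper}, inequality \eqref{eq:count} and Proposition \ref{prop:hyp},
\[\dim\MMM_\Delta\leq\min\{2g-1,\ |A|-3-c(\Delta)\}\leq g-1+\min\{g,k+e\}\leq\dim\JJ_\Delta.\]
Hence all these numbers are equal.

If $\Delta$ is nonhyperelliptic, then $\dim\MM_\Delta=\dim\MMM_\Delta$ by Theorem \ref{thm:old}. By \cite{CDJMS}, in the form stated in \cite[Lemma 2.1]{EEH}, this dimension is attained by a regular unimodular triangulation that contains $\partial\Delta^{(1)}$, and whose interior edges outside $\Delta^{(1)}$ all join $\partial\Delta^{(1)}$ to $\partial\Delta$. Each edge of its skeleton is either shared by two bounded regions or is the only unshared edge of one such region. The period matrix thus determines all edge lengths, and $\dim\JJ_\Delta=\dim\MM_\Delta$.
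\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{AGM} P. Aspinwall, B. Greene and D. Morrison, \emph{The monomial-divisor mirror map}, Int. Math. Res. Not. (1993), 319--337.
\bibitem{Bat93} V. Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. 69 (1993), 349--409.
\bibitem{Bat23} V. Batyrev, \emph{Canonical models of toric hypersurfaces}, Algebr. Geom. 10 (2023).
\bibitem{BC} V. Batyrev and D. Cox, \emph{On the Hodge structure of projective hypersurfaces in toric varieties}, Duke Math. J. 75 (1994), 293--338.
\bibitem{BJMS} S. Brodsky, M. Joswig, R. Morrison and B. Sturmfels, \emph{Moduli of tropical plane curves}, Res. Math. Sci. 2 (2015); arXiv:1409.4395.
\bibitem{CV} W. Castryck and J. Voight, \emph{On nondegeneracy of curves}, Algebra Number Theory 3 (2009), 255--281.
\bibitem{CDJMS} D. Coles, N. Dutta, S. Jiang, R. Morrison and A. Scharf, \emph{The moduli space of tropical curves with fixed Newton polygon}, arXiv:2002.10874.
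\bibitem{DRS} J. De Loera, J. Rambau and F. Santos, \emph{Triangulations}, Springer, 2010.
\bibitem{EEH} M. Echavarria, M. Everett, S. Huang, L. Jacoby, R. Morrison, A. K. Tewari, R. Vlad and B. Weber, \emph{Moduli dimensions of lattice polygons}, arXiv:2010.13135.
\bibitem{FJP} G. Farkas, D. Jensen and S. Payne, \emph{The Kodaira dimensions of $\overline{\MMM}_{22}$ and $\overline{\MMM}_{23}$}, arXiv:2005.00622.
\bibitem{Gie22} J. Giesler, \emph{The Kodaira--Spencer map for minimal toric hypersurfaces}, arXiv:2203.01092.
\bibitem{Gie26} J. Giesler, \emph{Jacobian rings and the infinitesimal Torelli theorem}, arXiv:2601.17765.
\bibitem{Gri} D. Grigoriev, \emph{Degree of 1-dimensional tropical prevariety}, arXiv:2404.06440.
\bibitem{HPPS} C. Haase, A. Paffenholz, L. Piechnik and F. Santos, \emph{Existence of unimodular triangulations---positive results}, Mem. Amer. Math. Soc. 270 (2021).
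\bibitem{Kho} A. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.
\bibitem{Koelman} R. Koelman, \emph{The number of moduli of families of curves on toric surfaces}, Ph.D. thesis, Nijmegen, 1991.
\bibitem{Lee} C. Lee, \emph{P.L.-spheres, convex polytopes, and stress}, Discrete Comput. Geom. 15 (1996), 389--421.
\bibitem{MZ08} G. Mikhalkin and I. Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, Contemp. Math. 465 (2008), 203--230.
\bibitem{MZ14} G. Mikhalkin and I. Zharkov, \emph{Tropical eigenwave and intermediate Jacobians}, arXiv:1302.0252.
\bibitem{RS} H. Ruddat and B. Siebert, \emph{Period integrals from wall structures via tropical cycles, canonical coordinates in mirror symmetry and analyticity of toric degenerations}, arXiv:1907.03794.
\bibitem{Whi} W. Whiteley, \emph{Infinitesimally rigid polyhedra. I. Statics of frameworks}, Trans. Amer. Math. Soc. 285 (1984), 431--465.
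\bibitem{Yam18} Y. Yamamoto, \emph{Periods of tropical Calabi--Yau hypersurfaces}, arXiv:1806.04239.
\bibitem{Yam24} Y. Yamamoto, \emph{Period integrals of hypersurfaces via tropical geometry}, Int. Math. Res. Not. (2024); arXiv:2205.00814.
\end{thebibliography}

\end{document}
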